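\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\cH{\mathscr{H}}
\newcommand\BE{\mathbb{E}}
\newcommand\BP{\mathbb{P}}
\newcommand\BH{\mathbb{H}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\om{\omega}
\newcommand\vep{\varepsilon}

\begin{document}

\title[Non-uniqueness without symmetry]{Quarter pinching and the non-uniqueness phase\\ of continuum percolation\\ on Gromov hyperbolic spaces}
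\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Poisson Boolean model on a Gromov hyperbolic space of bounded geometry has infinitely many unbounded components whenever its mean degree is uniformly larger than one and its covering density lies below a constant that does not depend on the radius. No symmetry is assumed. A key step is an estimate for the backtracking of chordless chains. It follows that, for large radii, there is a non-uniqueness phase on every Cartan--Hadamard manifold with curvatures in $[-B^2,-A^2]$, provided that $B<2A$. The constant $2$ is optimal in every dimension. On one-ended hyperbolic groups and on rank one symmetric spaces we show that the uniqueness threshold has the order of the inverse square root of the volume of the connection ball. Furthermore, every one-ended hyperbolic group is quasi-isometric to a graph of bounded degree on which Bernoulli site percolation has no non-uniqueness phase.
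\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

The aim of this paper is to decide when negative curvature, in the absence of any symmetry, forces continuum percolation with a large radius to have a phase with infinitely many infinite clusters. For Cartan--Hadamard manifolds the dividing line turns out to be quarter pinching. We derive this from Theorem~\ref{t: main} below, which applies to arbitrary intensity measures on Gromov hyperbolic spaces, and from a matching family of examples.

Suppose that $(X,d)$ is a proper geodesic metric space, that $\nu$ is a Radon measure on $X$, possibly with atoms, and that $r>0$. Denote by $B_r(x)$ the \emph{closed} ball with centre $x$ and radius $r$. Consider a Poisson process $\om$ with intensity $\nu$, and join two of its points if their distance is at most $r$. The components of this graph are called \emph{clusters}. They correspond to the components of the union of the balls $B_{r/2}(z)$, $z\in\om$, which is known as the \emph{Boolean model}. Denote by $N(\nu,r)$ the number of infinite clusters. Given a reference measure $\mu$, we say that there is a \emph{non-uniqueness phase at range $r$} if $N(\la\mu,r)=\infty$ almost surely for all $\la$ in some nondegenerate interval. When $X$ is a graph and $\mu$ is the counting measure on its vertices, the model amounts to Bernoulli site percolation, with parameter $1-\e^{-\la}$, on the $r$-th power of the graph.

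We first recall what is known in the presence of symmetry. I.~Benjamini and O.~Schramm \cite{BS1} conjectured that Bernoulli percolation has a non-uniqueness phase on every nonamenable quasi-transitive graph. Planar graphs were treated in \cite{La,BS2}, and I.~Pak and T.~Smirnova-Nagnibeda \cite{PS} showed that every finitely generated nonamenable group has a Cayley graph with this property. T.~Hutchcroft \cite{H} proved the conjecture for bond percolation on Gromov hyperbolic graphs, and a proof of the general bond case appears in the recent preprint \cite{OAI}. In the continuum, J.~Tykesson \cite{Ty} established a non-uniqueness phase for the Boolean model on the hyperbolic plane and, for large radii, on the hyperbolic space $\BH^n$. M.~Dickson \cite{D} treated more general connection models on $\BH^n$ by means of the spherical transform.

Much less is known without symmetry. Planarity can sometimes take its place \cite{HP,GHZ}. Nonamenability cannot, as O.~Angel and Hutchcroft \cite{AH} have shown. This leaves the question whether negative curvature suffices. Does the theorem of \cite{H} extend to graphs that are only quasi-isometric to a hyperbolic group? Does the theorem of \cite{Ty} extend to Cartan--Hadamard manifolds of pinched negative curvature? As far as we know, neither question had been answered.

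For $\de\ge0$ and a positive integer $Q$, denote by $\cH^\de_Q$ the class of all unbounded proper geodesic $\de$-hyperbolic spaces in which each ball of radius $2$ can be covered by $Q$ balls of radius $1$. Every Cartan--Hadamard manifold of pinched negative curvature, and every infinite connected hyperbolic graph of bounded degree, belongs to one of these classes. We can now state the main theorem.

\begin{theorem}\label{t: main}
For every $\de$, $Q$ and $m>1$ there exists $\vep>0$ with the following property. Suppose that $X$ is in $\cH^\de_Q$, that $r\ge2$, and that
\begin{equation}\label{f: main}
\nu\big(B_{r/2}(x)\big)\le\vep\qquad\text{and}\qquad\nu\big(B_r(x)\big)\ge m\qquad\forall x\in X.
\end{equation}
Then $N(\nu,r)=\infty$ almost surely.
\end{theorem}

The point is that $\vep$ does not depend on $r$. Following \cite{CMS}, we say that a measure $\mu$ has \emph{$(a,b)$-pinched exponential growth} if there are positive constants $c_0$ and $C_0$ for which
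\begin{equation}\label{f: pinched}
c_0\,a^s\le\mu\big(B_s(x)\big)\le C_0\,b^s\qquad\forall x\in X\quad\forall s\ge1.
\end{equation}

\begin{theorem}\label{t: pinched}
Suppose that $X$ is in $\cH^\de_Q$ and that $\mu$ satisfies \eqref{f: pinched} with $1<a\le b<a^2$. There exist positive constants $c$ and $C$ such that, for all large $r$, the following hold almost surely:
\begin{enumerate}
\item[(i)] if $\la\le c\,b^{-r}$, then $N(\la\mu,r)=0$;
\item[(ii)] if $C\,a^{-r}\le\la\le c\,b^{-r/2}$, then $N(\la\mu,r)=\infty$;
\item[(iii)] if $X$ has one end and $\la\ge C\,b^{r/2}a^{-r}$, then $N(\la\mu,r)=1$.
\end{enumerate}
In particular, there is a non-uniqueness phase at all large ranges.
\end{theorem}

For every pair $(a,b)$, both endpoints of the interval in (ii) are optimal up to constant factors. If $b\ge a^2$, then there are spaces satisfying \eqref{f: pinched} that have no non-uniqueness phase at any large range (see Proposition~\ref{p: example} and Remark~\ref{r: sharp}). For Riemannian measures we obtain the following dichotomy.

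\begin{theorem}\label{t: manifolds}
Suppose that $n\ge2$ and $0<A\le B$. Consider the $n$-dimensional Cartan--Hadamard manifolds with sectional curvatures in $[-B^2,-A^2]$, endowed with their Riemannian measure $\mu$.
\begin{enumerate}
\item[(i)] If $B<2A$, then each of them has a non-uniqueness phase at all large ranges.
\item[(ii)] If $B>2A$, then on one of them $N(\la\mu,r)\le1$ almost surely, for all large $r$ and every $\la>0$.
\end{enumerate}
\end{theorem}

When $B=2A$ we prove the conclusion of (ii) for a measure comparable to the Riemannian one. We do not decide this borderline case for the Riemannian measure itself.

Theorem~\ref{t: pinched} also gives information on homogeneous spaces. One may take $a=b$ on rank one symmetric spaces of the noncompact type and, by \cite{Co}, on Cayley graphs of one-ended hyperbolic groups and on universal covers of closed negatively curved manifolds. On all these spaces, if $v_r$ is the volume of a ball of radius $r$, then $N$ passes from $0$ to $\infty$ at intensities of order $v_r^{-1}$, and from $\infty$ to $1$ at intensities of order $v_r^{-1/2}$. On $\BH^2$ a lower bound of this order for the second threshold follows from the existence of vacant geodesics \cite{BJST}. Summing over all paths with an $L^2$ bound falls short of it by a factor $r$, because convolution with the indicator of a ball in $\BH^n$ has norm of order $r\,v_r^{1/2}$.

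The restriction to large ranges cannot be removed from Theorem~\ref{t: pinched}, even if $a=b$. The example that shows this also answers the first question above.

\begin{theorem}\label{t: graphs}
Every one-ended hyperbolic group is quasi-isometric to a graph of bounded degree on which, for every $p$ in $[0,1]$, Bernoulli site percolation has almost surely at most one infinite cluster.
\end{theorem}

Such a graph is hyperbolic and nonamenable, so its critical probability is less than $1$ by \cite{BS1}.

The proof of Theorem~\ref{t: main} sorts the points of a ball according to their distance from a base point. This way of counting was used for maximal operators by A.~Naor and T.~Tao \cite{NT} on trees, and by N.~Chalmoukis, S.~Meda and F.~Santagati \cite{CMS} on Gromov hyperbolic spaces, where it also leads to the condition $b<a^2$. Our argument rests on three facts:
\begin{enumerate}
\item[(i)] the points of $B_r(x)$ that are no farther than $x$ from the base point lie in a ball of radius about $r/2$, so under \eqref{f: main} such steps are rare;
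\item[(ii)] consequently, paths that move away from the base point seldom meet, and a second moment argument produces infinite clusters;
\item[(iii)] a \emph{shortest} path in a cluster moves away from its destination only by a bounded amount per step on average, however large $r$ may be.
\end{enumerate}
Fact (iii) is the main new ingredient. Together with (i), it shows that distant points are unlikely to be connected.

Section~\ref{s: background} collects the geometric and probabilistic background. Fact (iii) is proved in Section~\ref{s: chains}, and Section~\ref{s: bounds} contains the bounds for connection probabilities. In Section~\ref{s: annuli} we show that a sparse sequence of annuli is enough to rule out either percolation or non-uniqueness. The four theorems are proved in Section~\ref{s: proofs}.

The letters $c$ and $C$ stand for positive constants that may change from line to line and never depend on $r$ or $\la$.

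\section{Background and preliminary results}\label{s: background}

Throughout, $X$ belongs to $\cH^\de_Q$ and $o$ is a fixed point of $X$. We write $U_s(E)$ for the union of the balls $B_s(x)$ with $x$ in $E$, and set
$$
V_\nu(s):=\sup_{x\in X}\nu\big(B_s(x)\big).
$$

\subsection{Gromov hyperbolicity}
Set $(x,z)_w:=\frac12\big(d(x,w)+d(z,w)-d(x,z)\big)$. That $X$ is $\de$-hyperbolic means that any four points satisfy
\begin{equation}\label{f: Gromov}
(x,z)_w\ge\min\big((x,y)_w,(y,z)_w\big)-\de,
\end{equation}
or, equivalently,
\begin{equation}\label{f: four}
d(x,z)+d(y,w)\le\max\big(d(x,y)+d(z,w),\,d(y,z)+d(x,w)\big)+2\de.
\end{equation}

The next lemma and its corollary are continuous forms of the estimates behind \cite[Theorem~4.1\,(i)]{CMS}. We give direct proofs.

\begin{lemma}\label{l: level}
Suppose that $x$ and $y$ are in $X$, that $r>0$ and that $t\ge-r$. Then
$$
\big\{z\in B_r(x): d(z,y)\le d(x,y)+t\big\}
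$$
is contained in a ball of radius $(r+t)/2+2\de$. If $t<-r$, then this set is empty.
\end{lemma}

\begin{proof}
The cases $t>r$ and $t<-r$ are trivial. Otherwise set $s:=(r-t)/2$, and let $z$ be a point of the set. If $s>d(x,y)$, then $d(z,y)\le s+t=(r+t)/2$. If $s\le d(x,y)$, then let $u$ be the point at distance $s$ from $x$ on a fixed geodesic from $x$ to $y$. By \eqref{f: four},
$$
d(z,u)+d(x,y)\le\max\big(d(z,x)+d(u,y),\,d(z,y)+d(u,x)\big)+2\de.
$$
Hence $d(z,u)\le\max(r-s,t+s)+2\de=(r+t)/2+2\de$.
\end{proof}

\begin{corollary}\label{c: expansion}
If $\mu$ satisfies \eqref{f: pinched}, then there is $c>0$ such that
$$
\mu\big(U_s(E)\big)\ge c\,(a^2/b)^s\,\mu(E)
$$
for every compact set $E$ and every $s\ge1$.
\end{corollary}

\begin{proof}
We may assume that $\mu(E)>0$. Set $F:=U_s(E)$, and denote by $I$ the $\mu\otimes\mu$ measure of the set of pairs $(x,z)$ in $E\times F$ with $d(x,z)\le s$. Then $I\ge c_0\,a^s\mu(E)$.

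Fix a real number $t$. Apply Lemma~\ref{l: level} at $x$ to the pairs with $d(z,o)\le d(x,o)+t$, and at $z$ to the other pairs. This gives
$$
I\le C\,b^{(s+t)/2}\mu(E)+C\,b^{(s-t)/2}\mu(F).
$$
Choosing $t$ so that $b^t=\mu(F)/\mu(E)$, we get $I\le C\,b^{s/2}\sqrt{\mu(E)\mu(F)}$. Now compare the two bounds for $I$.
\end{proof}

\subsection{Bounded geometry and discretisation}\label{ss: net}
Suppose that $s\ge1$. Each point of $B_{s+1}(x)$ is within distance $s-1$ of $B_2(x)$, so $B_{s+1}(x)$ can be covered by $Q$ balls of radius $s$. Therefore
\begin{equation}\label{f: growth}
V_\nu(s+u)\le Q^{\lceil u\rceil}\,V_\nu(s)\qquad\forall s\ge1\quad\forall u\ge0.
\end{equation}

Fix a maximal subset of $X$ that contains $o$ and whose points are at mutual distance at least $3$. Turn it into a graph $\Ga$ by joining points at distance at most $7$. The unit balls centred at the vertices of $\Ga$ are disjoint, and each point of $X$ is at distance less than $3$ from a vertex. A ball of radius $s\ge1$ contains at most $Q^s$ vertices, so $\Ga$ has finite maximal degree $\Delta$.

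Given a curve in $X$, sample it at intervals of length at most $1$ and replace each sample by a nearest vertex. This produces a walk in $\Ga$, which we call a \emph{shadow} of the curve. It follows that $\Ga$ is quasi-isometric to $X$. Thus $\Ga$ is hyperbolic and has as many ends as $X$ \cite[III.H.1.9 and I.8.29]{BH}.

In a hyperbolic graph, isometrically embedded cycles have bounded length, and any other cycle is split by a shortcut into two shorter closed walks. Hence there is a number $D\ge6$ such that every cycle of $\Ga$ is a sum modulo $2$ of cycles whose diameter in $X$ is at most $D$. Note that $\Delta$ and $D$ do not depend on any measure.

The following fact is due to E.~Babson and Benjamini \cite{BB}, and its proof to \'A.~Tim\'ar \cite{Ti}.

\begin{lemma}\label{l: cutset}
Suppose that $X$ has one end. Let $\Pi$ be a finite subset of $\Ga\setminus\{o\}$ that separates $o$ from infinity and is minimal with this property. Then $\Pi$ cannot be split into two nonempty sets $\Pi_1$ and $\Pi_2$ with $d(\Pi_1,\Pi_2)>D$.
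\end{lemma}

\begin{proof}
Denote by $\Ga_o$ the component of $o$ in $\Ga\setminus\Pi$, and by $\Ga_\infty$ the unique infinite component. By minimality, each vertex of $\Pi$ has a neighbour in both. Given a splitting as in the statement, join a vertex of $\Pi_1$ to a vertex of $\Pi_2$ once through $\Ga_o$ and once through $\Ga_\infty$. The resulting cycle has exactly one edge between $\Ga_o$ and $\Pi_1$.

A cycle of diameter at most $D$ has an even number of such edges. Indeed, if it meets $\Pi_1$, then it misses $\Pi_2$, so that these are all its edges between $\Ga_o$ and the complement of $\Ga_o$. This contradicts the choice of $D$.
\end{proof}

\subsection{The Boolean model}
Points of $\om$ with the same location are regarded as distinct. The multivariate Mecke formula \cite[Chapter~4]{LP} gives, for measurable $g\ge0$,
\begin{equation}\label{f: Mecke}
\BE\sum g(z_1,\dots,z_k)=\int_{X^k}g\wrt\nu^{\otimes k},
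\end{equation}
where the sum is over the $k$-tuples of distinct points of $\om$.

Almost surely each ball contains finitely many points of $\om$, so the random graph is locally finite. Deleting finitely many vertices from a locally finite graph affects neither the event $\{N\ge1\}$ nor the event $\{N=\infty\}$. By Kolmogorov's law, \emph{each of these two events has probability $0$ or $1$}.

\section{Chordless chains in $\de$-hyperbolic spaces}\label{s: chains}

\begin{definition}
An \emph{$r$-chain} is a sequence $x_0,\dots,x_k$ in $X$ with $d(x_i,x_{i+1})\le r$ for all $i$. It is \emph{chordless} if $d(x_i,x_j)>r$ whenever $|i-j|\ge2$.
\end{definition}

A single step of an $r$-chain may increase the distance from the endpoint by as much as $r$. We shall see that for chordless chains the average increase is bounded in terms of $\de$ alone. Set
$$
\ga:=\frac1{6\de+1}\qquad\text{and}\qquad L:=\frac{40}{\ga}.
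$$
We need a classical chain inequality, which goes back to A.~Frink \cite{F}.

\begin{lemma}\label{l: Frink}
Fix $y$ in $X$ and set $\rho(x,z):=\e^{-2\ga(x,z)_y}$. Then for $k\ge1$ and any points $x_0,\dots,x_k$
$$
\rho(x_0,x_k)\le2\sum_{i=0}^{k-1}\rho(x_i,x_{i+1}).
$$
\end{lemma}

\begin{proof}
Since $\e^{2\ga\de}\le\sqrt2$, \eqref{f: Gromov} gives $\rho(x,z)\le\sqrt2\,\max\big(\rho(x,u),\rho(u,z)\big)$. We argue by induction on $k$, the case $k=1$ being trivial.

Denote the sum by $S$, and choose $l$ so that the terms with $i<l$ and the terms with $i>l$ each add up to at most $S/2$. By induction $\rho(x_0,x_l)\le S$ if $l>0$, and $\rho(x_{l+1},x_k)\le S$ if $l+1<k$. Also $\rho(x_l,x_{l+1})\le S$. At most two applications of the inequality above yield $\rho(x_0,x_k)\le2S$.
\end{proof}

\begin{proposition}\label{p: chordless}
Suppose that $x_0,\dots,x_k$ is a chordless $r$-chain, and set $t_i:=d(x_{i+1},x_k)-d(x_i,x_k)$. Then
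$$
\sum_{i=0}^{k-1}\e^{\ga t_i}\le40\,k.
$$
In particular $\sum_it_i^+\le Lk$, where $t^+:=\max(t,0)$.
\end{proposition}

\begin{proof}
Set $w_i:=\e^{-\ga d(x_i,x_k)}$. Then $\e^{\ga t_i}=w_i/w_{i+1}$ and $w_i\le w_k=1$. With $y=x_k$ we have $\rho(x_i,x_j)=w_iw_j\,\e^{\ga d(x_i,x_j)}$. Since the chain is chordless, Lemma~\ref{l: Frink} implies, after cancelling the factor $\e^{\ga r}$, that
\begin{equation}\label{f: w}
w_iw_j\le2\sum_{l=i}^{j-1}w_lw_{l+1}\qquad\text{whenever }j\ge i+2.
\end{equation}
The range $r$ plays no further role.

Call an index $i$ \emph{steep} if $w_i\ge8w_{i+1}$. For such $i$ we have $w_k>4w_{i+1}$, so there is a least $j\ge i+2$ with $w_j>4w_{i+1}$. Set $I_i:=\{i+1,\dots,j-1\}$, so that
\begin{equation}\label{f: interval}
w_l\le4w_{i+1}<w_j\qquad\forall l\in I_i.
\end{equation}
On the right of \eqref{f: w}, the term with $l=i$ contributes at most $w_iw_j/2$. In each of the other terms $w_{l+1}\le w_j$. Hence
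\begin{equation}\label{f: charge}
w_i\le4\sum_{l\in I_i}w_l.
\end{equation}

Now fix $l$, and let $i_1<\dots<i_p$ be the steep indices $i$ for which $l$ is in $I_i$. For $s<p$ we have $i_s<i_{s+1}<l$, so $i_{s+1}$ belongs to $I_{i_s}$. By \eqref{f: interval},
$$
w_{i_{s+1}+1}\le\tfrac18\,w_{i_{s+1}}\le\tfrac12\,w_{i_s+1}.
$$
Since also $w_l\le4w_{i_p+1}$, a geometric series gives $\sum_sw_l/w_{i_s+1}\le8$.

Divide \eqref{f: charge} by $w_{i+1}$, sum over the steep indices and reverse the order of summation. We find that the steep indices contribute at most $32k$ to $\sum_iw_i/w_{i+1}$. The other indices contribute at most $8k$. The last assertion follows from the inequality $\ga\,t^+\le\e^{\ga t}$.
\end{proof}

\section{Bounds for connection probabilities}\label{s: bounds}

In this section $r\ge2$ and
$$
q:=V_\nu(r/2+2\de).
$$
We write $x\leftrightarrow y$ if there is an $r$-chain from $x$ to $y$ whose intermediate points belong to $\om$. We write $x\leftrightarrow\infty$ if an infinite cluster has a point in $B_r(x)$.

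\begin{proposition}\label{p: decay}
If $8Q\,(2Q)^{2L}\,q\le1$, then
$$
\BP(x\leftrightarrow y)\le4\cdot2^{-d(x,y)/r}\qquad\forall x,y\in X.
$$
\end{proposition}

\begin{proof}
We may assume that $d(x,y)>r$. Define
$$
H(u,z):=\mathbf 1_{B_r(u)}(z)\;(2Q)^{-(d(z,y)-d(u,y))^+}.
$$
Split $B_r(u)$ according to the least integer $j\ge0$ with $d(z,y)-d(u,y)\le j$. Lemma~\ref{l: level} and \eqref{f: growth} give, for every $u$,
\begin{equation}\label{f: H}
\int_XH(u,z)\wrt\nu(z)\le\sum_{j=0}^\infty(2Q)^{1-j}\,Q^j\,q=4Qq.
\end{equation}

Suppose that $x\leftrightarrow y$, and take a connecting chain $x=x_0,x_1,\dots,x_k=y$ with $k$ minimal. It is chordless, its intermediate points are distinct, and $k\ge\max\big(2,d(x,y)/r\big)$. By Proposition~\ref{p: chordless},
$$
1\le(2Q)^{Lk}\prod_{i=0}^{k-2}H(x_i,x_{i+1}).
$$
Apply \eqref{f: Mecke}, and integrate in $x_{k-1},\dots,x_1$, in this order, using \eqref{f: H}. Since $k\le2(k-1)$, the expected number of chordless connecting chains with $k$ steps is at most
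$$
(2Q)^{Lk}\,(4Qq)^{k-1}\le\big(4Q\,(2Q)^{2L}q\big)^{k-1}\le2^{1-k}.
$$
It remains to sum over $k\ge d(x,y)/r$.
\end{proof}

For the lower bound we use the second moment method for oriented paths, as in \cite{CD}.

\begin{proposition}\label{p: survival}
Suppose that $\nu\big(B_r(x)\big)\ge m$ for all $x$ in $X$, that $q<m$, and that $\sigma:=\sqrt{m-q}-\sqrt q$ is larger than $1$. Then
$$
\BP(x\leftrightarrow\infty)\ge1-\sigma^{-2}\qquad\forall x\in X.
$$
\end{proposition}

\begin{proof}
Set $F(x):=\{z\in B_r(x): d(z,o)>d(x,o)\}$. Lemma~\ref{l: level}, with $t=0$, shows that
$$
\nu\big(F(x)\big)\ge m-q\qquad\text{and}\qquad\nu\big(\{u: z\in F(u)\}\big)\le q\qquad\forall x,z\in X.
$$
Consider the kernel $K(x,z):=\mathbf 1_{F(x)}(z)/\nu\big(F(x)\big)$. Its integral in $z$ equals $1$, and its integral in $x$ is at most $q/(m-q)$. By Schur's test, the associated operator on $L^2(\nu)$ has norm at most $\theta:=\sqrt{q/(m-q)}<1$.

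Denote by $K_n$ the $n$-th iterated kernel, and set $G:=\sum_{n\ge1}K_n$. Since $\|K(x,\cdot)\|_2\le(m-q)^{-1/2}$,
\begin{equation}\label{f: bubble}
\|G(x,\cdot)\|_2\le\frac{(m-q)^{-1/2}}{1-\theta}=\frac1\sigma\qquad\forall x\in X.
\end{equation}

Fix $x$, set $z_0:=x$, and define
$$
W_n:=\sum\ \prod_{i=1}^nK(z_{i-1},z_i),
$$
the sum being over the $n$-tuples of distinct points of $\om$. By \eqref{f: Mecke}, $\BE W_n=1$.

Expand $W_n^2$, and group the pairs of tuples according to which of their entries are the same point of $\om$. The distance from $o$ increases strictly along a tuple that contributes, so common points occur in the same order in both tuples. Suppose that they occupy the positions $i_1<\dots<i_p$ in the first tuple and $j_1<\dots<j_p$ in the second. By \eqref{f: Mecke}, after integrating out all the other entries, this group has expectation
$$
\int_{X^p}\prod_{l=1}^pK_{i_l-i_{l-1}}(u_{l-1},u_l)\,K_{j_l-j_{l-1}}(u_{l-1},u_l)\wrt\nu(u_1)\cdots\wrt\nu(u_p),
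$$
where $u_0=x$ and $i_0=j_0=0$. For $p=0$ the value is $1$. The sum over all positions is at most $\int\prod_lG(u_{l-1},u_l)^2$, which is at most $\sigma^{-2p}$ by \eqref{f: bubble}.

Hence $\BE W_n^2\le(1-\sigma^{-2})^{-1}$, and the Cauchy--Schwarz inequality gives $\BP(W_n>0)\ge1-\sigma^{-2}$. These events decrease with $n$. On their intersection, arbitrarily long self-avoiding paths start from the finitely many points of $\om$ in $B_r(x)$, so that $x\leftrightarrow\infty$.
\end{proof}

\section{Percolation across large annuli}\label{s: annuli}

For $T>1$ set
$$
S_T:=\{x\in X: T\le d(x,o)\le T^2\}\qquad\text{and}\qquad k(T,s):=\lfloor(T^2-T)/s\rfloor.
$$

\begin{remark}\label{r: crossing}
Suppose that a sequence with steps of length at most $s$ starts in $B_T(o)$ and is unbounded. Then it has $k(T,s)$ consecutive terms in $S_T$, the first of which lies in $B_{T+s}(o)$. To see this, consider the first term outside $B_{T^2}(o)$ and the last term in $B_T(o)$ that precedes it.
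\end{remark}

\begin{proposition}\label{p: none}
Suppose that $V_\nu(1)<\infty$ and that, for arbitrarily large $T$, we have $\nu\big(B_r(x)\big)\le1/2$ for all $x$ in $S_T$. Then $N(\nu,r)=0$ almost surely.
\end{proposition}

\begin{proof}
For such $T$, Remark~\ref{r: crossing} and \eqref{f: Mecke} show that an infinite cluster meets $B_T(o)$ with probability at most $\nu\big(B_{T+r}(o)\big)\,2^{1-k(T,r)}$. By \eqref{f: growth}, this tends to $0$ as $T$ tends to infinity. On the other hand, these events increase to $\{N\ge1\}$.
\end{proof}

Recall the graph $\Ga$ and the constants $\Delta$ and $D$ of Subsection~\ref{ss: net}.

\begin{proposition}\label{p: unique}
Suppose that $X$ has one end and that $R:=(r-D)/2$ is positive. Assume that, for arbitrarily large $T$, every set $Y$ of vertices of $\Ga$ in $S_T$ satisfies
\begin{equation}\label{f: Peierls}
\nu\big(U_R(Y)\big)\ge\log(2\Delta)\,|Y|.
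\end{equation}
Then $N(\nu,r)\le1$ almost surely.
\end{proposition}

\begin{proof}
Call a vertex $u$ of $\Ga$ \emph{occupied} if $B_R(u)$ contains a point of $\om$, and \emph{vacant} otherwise. Take a large $T$ as in the statement and set $k:=k(T,7)$. Denote by $E_T$ the event that some self-avoiding path of $\Ga$, made of $k$ vacant vertices of $S_T$, starts in $B_{T+7}(o)$. By \eqref{f: Peierls},
$$
\BP(E_T)\le Q^{T+7}\,\Delta^k\,(2\Delta)^{-k},
$$
which tends to $0$ as $T$ tends to infinity. It therefore suffices to show that, outside $E_T$, at most one infinite cluster meets $B_{T-3}(o)$.

By Remark~\ref{r: crossing}, outside $E_T$ the occupied vertices of $S_T$ separate $o$ from infinity. Choose among them a minimal separating set $\Pi$. Since $2R+D=r$, Lemma~\ref{l: cutset} implies that all points of $\om$ in $U_R(\Pi)$ belong to a single cluster $\mathscr C$.

Suppose that an infinite cluster contains a point $z_0$ of $B_{T-3}(o)$, and let $z_0,z_1,\dots$ be an infinite self-avoiding path in it. Join the consecutive terms of $o,z_0,z_1,\dots$ by geodesics. A shadow of this curve starts at $o$ and is unbounded, so it contains a vertex $u$ of $\Pi$. The shadow of the geodesic from $o$ to $z_0$ misses $S_T$. Hence $d(z_i,u)\le r/2+3$ for some $i$. Since $u$ is occupied, $z_i$ is within distance $r/2+3+R\le r$ of a point of $\mathscr C$. Thus the given cluster is $\mathscr C$.
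\end{proof}

\section{The main result and its consequences}\label{s: proofs}

We begin with the positive results.

\begin{proof}[Proof of Theorem~\ref{t: main}]
By \eqref{f: growth}, $q\le Q^{\lceil2\de\rceil}\vep$. We can therefore choose $\vep$, depending only on $\de$, $Q$ and $m$, so that Propositions~\ref{p: decay} and~\ref{p: survival} both apply.

Choose points $x_1,x_2,\dots$ with $d(x_i,o)=4^ir$. Proposition~\ref{p: decay} gives $\sum_{i<j}\BP(x_i\leftrightarrow x_j)<\infty$, so almost surely only finitely many of these pairs are connected. By Proposition~\ref{p: survival} and the reverse Fatou lemma, with probability at least $1-\sigma^{-2}$ we have $x_i\leftrightarrow\infty$ for infinitely many $i$.

If one cluster meets both $B_r(x_i)$ and $B_r(x_j)$, then $x_i\leftrightarrow x_j$. Hence $N(\nu,r)=\infty$ with positive probability, and so almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: pinched}]
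Part (i) follows from Proposition~\ref{p: none}. Part (ii) follows from Theorem~\ref{t: main} with $m=2$, because
$$
\la\,\mu\big(B_{r/2}(x)\big)\le C_0\,\la\,b^{r/2}\qquad\text{and}\qquad\la\,\mu\big(B_r(x)\big)\ge c_0\,\la\,a^r.
$$
Since $b<a^2$, the interval in (ii) is nondegenerate for large $r$.

Next we prove (iii). Suppose that $R=(r-D)/2\ge2$ and that $Y$ is a finite set of vertices of $\Ga$. The unit balls centred at the points of $Y$ are disjoint, so $\mu\big(U_1(Y)\big)\ge c_0\,|Y|$. Corollary~\ref{c: expansion}, with $E=U_1(Y)$ and $s=R-1$, yields
$$
\mu\big(U_R(Y)\big)\ge c\,a^r\,b^{-r/2}\,|Y|.
$$
Thus Proposition~\ref{p: unique} gives $N\le1$ if $\la\ge C\,b^{r/2}a^{-r}$. Finally, the event $\{N\ge1\}$ is increasing, and by (ii) it has probability one at the smaller intensity $C\,a^{-r}$.
\end{proof}

We turn to the examples. They alternate between annuli in which percolation is difficult and annuli in which uniqueness is easy. For $j\ge1$ set
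$$
T_j:=10^{3^j}\qquad\text{and}\qquad J_j:=[T_j/2,\,2T_j^2].
$$
These intervals are pairwise disjoint. For $M\ge1$, denote by $\psi_M$ the function on $X$ that equals $M$ at the points $x$ for which $d(x,o)$ lies in some $J_j$ with $j$ even, and equals $1$ elsewhere.

\begin{proposition}\label{p: example}
Suppose that $n\ge2$ and $\kappa\ge1$, and set $a:=\e^{n-1}$ and $b:=a^\kappa$. There exist an $n$-dimensional Cartan--Hadamard manifold with sectional curvatures in $[-\kappa^2,-1]$, and positive constants $c$, $C$ and $r_0$, with the following property. If $\mu$ is the Riemannian measure, $M\ge1$ and $r\ge r_0$, then almost surely:
\begin{enumerate}
\item[(i)] $N(\la\psi_M\mu,r)=0$ if $\la\le c\,a^{-r}$;
\item[(ii)] $N(\la\psi_M\mu,r)\le1$ if $\la\ge C\,M^{-1}\,b^{-r/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step I: construction of the manifold.}
Choose a smooth function $g:[0,\infty)\to[1,\kappa]$ that equals $\kappa$ on $J_j$ for even $j$, and equals $1$ on $[0,1]$ and on $J_j$ for odd $j$. Let $f$ solve
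$$
f''=g^2f,\qquad f(0)=0,\qquad f'(0)=1.
$$
Endow $X:=\mathbb R^n$ with the metric $\mathrm dt^2+f(t)^2\,\mathrm d\xi^2$, where $(t,\xi)$ are polar coordinates around $o$. This metric is complete. It is smooth, because $f=\sinh$ near $0$.

Each sectional curvature lies between $-f''/f=-g^2$ and $-(f'^2-1)/f^2$. Since $f$ is increasing and $(f'^2-1)'=g^2\,(f^2)'$, we have
\begin{equation}\label{f: curvature}
f^2\le f'^2-1\le\kappa^2f^2.
\end{equation}
Hence all sectional curvatures are in $[-\kappa^2,-1]$. In particular $X$ belongs to some class $\cH^\de_Q$, and it has one end. Set $r_0:=D+4$ and fix $r\ge r_0$. For all large $j$, the function $d(\cdot,o)$ takes values in $[3T_j/4,\,2T_j^2]$ on $U_r(S_{T_j})$.

\smallskip
\textbf{Step II: the odd annuli.}
Suppose that $j$ is odd. On $J_j$ the function $f'^2-1-f^2$ is constant, and by \eqref{f: curvature} its value is at most $(\kappa^2-1)f(T_j/2)^2$. Moreover, $f(t)\ge f(T_j/2)\cosh(t-T_j/2)$ there. Thus, for large $j$, the sectional curvatures on $U_r(S_{T_j})$ are at least
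$$
-1-\frac{\kappa^2-1}{\cosh^2(T_j/4)}.
$$
This tends to $-1$ as $j$ tends to infinity. By Bishop's comparison theorem, for large odd $j$ each ball of radius $r$ centred in $S_{T_j}$ has at most twice the volume of a ball of radius $r$ in $\BH^n$, hence volume at most $C\,a^r$. Since $\psi_M=1$ on these balls, (i) follows from Proposition~\ref{p: none}.

\smallskip
\textbf{Step III: the even annuli.}
Suppose that $j$ is even and large, and note that $R=(r-D)/2\ge2$. To a point $x=(t,\xi)$ of $S_{T_j}$ we associate the set
$$
P(x):=\big\{(s,\zeta): t+R-2\le s\le t+R-1,\ \angle(\zeta,\xi)\le1/(2f(t))\big\}.
$$
Moving first along the sphere of radius $t$ and then radially, we see that $P(x)$ is contained in $B_R(x)$. Since $g=\kappa$ on $J_j$, we have $f(t+R-2)\ge f(t)\cosh\big(\kappa(R-2)\big)$. Consequently
$$
\mu\big(P(x)\big)\ge c\,\Big(\frac{f(t+R-2)}{f(t)}\Big)^{n-1}\ge c\,b^{r/2}.
$$
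Suppose that $(s,\zeta)$ lies in both $P(x)$ and $P(x')$, where $x'=(t',\xi')$. Then $|t-t'|\le1$, and passing through $(t,\zeta)$ and $(t',\zeta)$ shows that $d(x,x')\le2$. Hence the sets associated to distinct vertices of $\Ga$ are disjoint. As $\psi_M=M$ on them,
$$
(\psi_M\mu)\big(U_R(Y)\big)\ge c\,M\,b^{r/2}\,|Y|
$$
for every set $Y$ of vertices in $S_{T_j}$. Now (ii) follows from Proposition~\ref{p: unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: manifolds}]
After rescaling the metric we may assume that $A=1$. Set $\kappa:=B$. By the volume comparison theorems of Bishop and G\"unther, \eqref{f: pinched} holds with $a=\e^{n-1}$ and $b=a^\kappa$.

If $\kappa<2$, then $b<a^2$, and (i) follows from Theorem~\ref{t: pinched}. If $\kappa>2$, then $C\,b^{-r/2}\le c\,a^{-r}$ for all large $r$. So every $\la>0$ is covered by one of the two cases of Proposition~\ref{p: example} with $M=1$, which proves (ii).
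\end{proof}

\begin{remark}\label{r: sharp}
By rescaling the metric, Proposition~\ref{p: example} provides an example satisfying \eqref{f: pinched} for each pair $1<a\le b$. If $b<a^2$, it shows that neither endpoint in Theorem~\ref{t: pinched}\,(ii) can be improved by more than a constant factor. If $b\ge a^2$ and $M\ge C/c$, then its two cases cover all $\la>0$, for every $r\ge r_0$. Thus $(a,b)$-pinched exponential growth guarantees a non-uniqueness phase at large ranges if and only if $b<a^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t: graphs}]
Let $X$ be a Cayley graph of the group, with edges of length $1$, and let $\mu$ be the counting measure on its vertices. Set $r:=D+2$, so that $R=1$. Set $v:=V_\mu(r)$, and fix an integer $M\ge2v\log(2\Delta)$.

If $\la\le1/(2v)$, then Proposition~\ref{p: none}, applied to the annuli $S_{T_j}$ with $j$ odd, gives $N(\la\psi_M\mu,r)=0$. Suppose that $\la>1/(2v)$. The unit balls centred at the vertices of $\Ga$ are disjoint, and each contains a vertex of $X$. Hence $\la\psi_M\mu$ satisfies \eqref{f: Peierls} on $S_{T_j}$ for even $j$. In both cases $N(\la\psi_M\mu,r)\le1$ almost surely.

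Now define a graph $X'$ by replacing each vertex $x$ of $X$ with $\psi_M(x)$ copies, and joining two distinct copies whenever the corresponding vertices of $X$ are at distance at most $r$. Then $X'$ is connected, has bounded degree, and is quasi-isometric to $X$.

Attach to the vertices of $X'$ independent Poisson variables with mean $\la$, and declare a vertex open if its variable is positive. This is site percolation with parameter $p=1-\e^{-\la}$. Adding up the variables over the copies of each vertex of $X$ gives a Poisson process with intensity $\la\psi_M\mu$, and the infinite clusters of the two models correspond bijectively. This proves the theorem for $0<p<1$. The cases $p=0$ and $p=1$ are trivial.
\end{proof}

\end{document}
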